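\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{float}

\def\q{\hfill\rule{1ex}{1ex}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}
\title{\bf Graphs of diameter two with defect two and graphs of girth five with excess two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle\baselineskip 16.3pt

\begin{abstract}
A graph of diameter $2$ and maximum degree $d$ has at most $d^2+1$ vertices, and a $d$-regular graph of girth $5$ has at least $d^2+1$ vertices. The difference between the order and $d^2+1$ is called the defect in the first case and the excess in the second. For $d\ge3$, excess one was ruled out by Brown in 1967, and defect one by Erd\H os, Fajtlowicz and Hoffman in 1980.

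We settle the next case of both problems. There is no graph of diameter $2$ and maximum degree $d\ge 6$ on $d^2-1$ vertices, as conjectured by Miller, Nguyen and Pineda-Villavicencio. There is also no $d$-regular graph of girth $5$ on $d^2+3$ vertices for $d\ge5$. One argument covers both statements for all $d\ge12$, and the smaller degrees were known. It follows that a $(d,5)$-cage has at least $d^2+4$ vertices whenever $d\ge5$ and $d\neq 7,57$.
\end{abstract}

\section{Introduction}

All graphs below are finite and have neither loops nor multiple edges. We write $V(G)$ for the vertex set of a graph $G$, $|G|$ for its order, $\Delta(G)$ for its maximum degree and $G[R]$ for the subgraph induced by $R\subseteq V(G)$. The \textit{diameter} of $G$ is the largest distance between two of its vertices, and the \textit{girth} is the length of a shortest cycle. The identity matrix and the all-one matrix are $I$ and $J$, and $\Z_L$ is the group of integers modulo $L$. For $d\ge 3$ let
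\begin{equation*}
\begin{aligned}
N(d)&=\max\{\,|G| : G \text{ has diameter } 2 \text{ and } \Delta(G)\le d\,\},\\
g(d)&=\min\{\,|G| : G \text{ is $d$-regular and has girth } 5\,\}.
\end{aligned}
\end{equation*}
A graph attaining $g(d)$ is a \textit{$(d,5)$-cage}. Counting the paths of length at most two that start at one vertex gives the Moore bound
\begin{equation}\label{eq:moore}
N(d)\le d^2+1\le g(d).
\end{equation}
Determining $N(d)$ and $g(d)$ are basic cases of the degree--diameter problem and of the cage problem, which are surveyed in \cite{MS} and \cite{EJ}.

In 1960 Hoffman and Singleton \cite{HS} showed that equality in \eqref{eq:moore} holds for $d=3,7$, and for no other $d\ge3$ except possibly $57$. Brown \cite{Brown} proved in 1967 that no $d$-regular graph of girth $5$ has $d^2+2$ vertices. In 1980 Erd\H os, Fajtlowicz and Hoffman \cite{EFH} proved that $C_4$ is the only graph of diameter $2$ and maximum degree $d$ with $d^2$ vertices. Thus $N(d)\le d^2-1$ and $g(d)\ge d^2+3$ for $d\ne3,7,57$. In the other direction, the polarity graphs \cite{ERS} give $N(d)\ge d^2-d+1$ when $d-1$ is a prime power. The next case is the following.

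\begin{definition}\label{D11}
Let $d\ge3$. A graph $G$ of maximum degree $d$ has \emph{defect two} if it has diameter $2$ and $|G|=d^2-1$. It has \emph{excess two} if it is $d$-regular of girth $5$ and $|G|=d^2+3$.
\end{definition}

Graphs of defect two exist for $d=3,4,5$ (see \cite{Elspas,MS}). Graphs of excess two exist for $d=3,4$, the latter being the Robertson graph (see \cite{EJ}). Miller, Nguyen and Pineda-Villavicencio \cite{MNP} excluded defect two for infinitely many degrees and proposed that the list of degrees is complete.

\begin{conj}[Miller, Nguyen and Pineda-Villavicencio \cite{MNP}]\label{C12}
No graph of maximum degree $d\ge6$ has defect two.
\end{conj}

Conde and Gimbert \cite{CG} verified Conjecture~\ref{C12} for $d\le50$. They also derived it from a conjecture on the irreducibility of the polynomials $\psi_\ell(x^2+x+1-d)$, where $\psi_\ell$ is the minimal polynomial of $2\cos(2\pi/\ell)$. Table~\ref{tab:known} lists these results together with those for excess two.

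\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\caption{Earlier nonexistence results for defect two and excess two.}
\label{tab:known}
\begin{tabular}{@{}p{5.4cm}p{7.6cm}@{}}
\hline
\textbf{Reference} & \textbf{Excluded case}\\
\hline
Miller, Nguyen and Pineda-Villavicencio \cite{MNP} & Defect two, for infinitely many $d$.\\
Conde and Gimbert \cite{CG} & Defect two, for $6\le d\le50$.\\
Kov\'acs \cite{Kovacs} & Excess two, for odd $d$ not of the form $m^2+m+3$ or $m^2+m-1$.\\
Eroh and Schwenk \cite{ES} & Excess two, for $5\le d\le11$.\\
\hline
\end{tabular}
\end{table}

Our main result places no arithmetic condition on the degree.

\begin{theorem}\label{T13}
No graph of maximum degree $d\ge12$ has defect two or excess two.
\end{theorem}

Together with the small cases in \cite{CG,ES}, this proves Conjecture~\ref{C12} and its counterpart for girth $5$.

\begin{theorem}\label{T14}
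Let $d\ge3$. A graph of maximum degree $d$ with defect two exists if and only if $d\le5$. A graph of maximum degree $d$ with excess two exists if and only if $d\le4$.
\end{theorem}

As a consequence, the bounds of Brown and of Erd\H os, Fajtlowicz and Hoffman both improve.

\begin{cor}\label{C15}
Let $d\ne7,57$. If $d\ge6$, then $N(d)\le d^2-2$, and $N(d)\le d^2-3$ when $d$ is odd. If $d\ge5$, then $g(d)\ge d^2+4$, and $g(d)\ge d^2+5$ when $d$ is odd.
\end{cor}

We start from the eigenvalue method of \cite{HS}, in the form used in \cite{CG,Kovacs,MNP}. The adjacency matrix $A$ satisfies $A^2+A-(d-1)I=J\pm B$, where $B$ is the adjacency matrix of a union of cycles. This leads to the question of when $4d-3\pm4\mu$ is a square in $\Q(\mu)$, for $\mu=2\cos(2\pi/\ell)$. We answer it when $\ell$ has no prime factor larger than $5$. We do not answer it in general, and we do not prove the irreducibility conjecture of \cite{CG}. Instead we show that if a prime $p\ge7$ divides the length of a cycle of $B$, then the graph supplies a square root for $\ell=p$ whose conjugates are biased towards being positive. A product formula for units shows that such a bias is impossible.

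Section~2 contains the number theory. In Section~3 we introduce a trace function and restrict the lengths of the cycles of $B$. Theorems~\ref{T13} and~\ref{T14} and Corollary~\ref{C15} are proved in Section~4.

\section{On square roots in real cyclotomic fields}

Let $\xi$ be a root of unity of order $\ell$, and let $\nu=\xi+\xi^{-1}$. Then $\nu$ is irrational exactly when $\ell\notin\{1,2,3,4,6\}$. In that case $\Q(\nu)$ is a totally real Galois extension of $\Q$ of degree $k=\varphi(\ell)/2$, and its ring of integers is $\Z[\nu]$ \cite[Proposition~2.16]{Wash}. We number the automorphisms of $\Q(\nu)$ from $1$ to $k$, and write $z_i$ for the image of $z$ under the $i$th one.

\begin{lemma}\label{L21}
Let $a\equiv1\pmod4$ and $c\ge1$ be integers, and suppose that $s\in\Q(\nu)$ satisfies $s^2=a-4c\nu$. Then $\lambda:=(s-1)/2$ belongs to $\Z[\nu]$. For $i\ne j$, the numbers
\[
u_{ij}:=\frac{s_i+s_j}{2},\qquad v_{ij}:=\frac{s_i-s_j}{2}
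\]
are algebraic integers, $u_{ij}v_{ij}=-c(\nu_i-\nu_j)$, and $u_{ij}$ divides $c$ in $\Z[\nu]$.
\end{lemma}
\noindent\textbf{Proof. }We have
\begin{equation}\label{eq:lambda}
\lambda^2+\lambda=\frac{a-1}{4}-c\nu .
\end{equation}
So $\lambda$ is an algebraic integer, and $\lambda=h(\nu)$ for some $h\in\Z[x]$. Now $u_{ij}=\lambda_i+\lambda_j+1$ and $v_{ij}=\lambda_i-\lambda_j$, and their product is $(s_i^2-s_j^2)/4=-c(\nu_i-\nu_j)$. Finally $-c/u_{ij}=(h(\nu_i)-h(\nu_j))/(\nu_i-\nu_j)$ is an algebraic integer. \q
\vspace{0.5em}

\begin{lemma}\label{L22}
Let $a\ge45$ be an integer with $a\equiv1\pmod4$, and let $\nu$ be irrational. Suppose that $\ell\in\{7,14\}$ or that $\ell$ has no prime factor larger than $5$. If $a-4\nu$ is a square in $\Q(\nu)$, then $a=65$ and $\nu^3-3\nu-1=0$.
\end{lemma}
\noindent\textbf{Proof. }We first take a norm down to a field of degree at most $4$. There is a divisor
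\[
\ell_0\in\{5,8,10,12\}\cup\{7,9,14,18\}\cup\{15,30\}
\]
of $\ell$ which has the same prime factors as $\ell$. Put $r=\ell/\ell_0$ and $\nu'=\xi^r+\xi^{-r}$. Let $D_r\in\Z[x]$ be the monic polynomial of degree $r$ with $D_r(z+z^{-1})=z^r+z^{-r}$. Since $[\Q(\nu):\Q(\nu')]=\varphi(\ell)/\varphi(\ell_0)=r$, the minimal polynomial of $\nu$ over $\Q(\nu')$ is $D_r(x)-\nu'$. Hence the norm of $a-4\nu$ to $\Q(\nu')$ equals $a'-4c\nu'$, where
\[
a'=4^rD_r(a/4),\qquad c=4^{r-1}.
\]
The integer $a'$ is congruent to $a^r\equiv1$ modulo $4$. We can write $a/4=z+z^{-1}$ with $z>11$, so $a'>44^r\ge44c^2$.

The norm of a square is a square. From now on we write $\nu$ for $\nu'$, and we apply Lemma~\ref{L21} to an element $s\in\Q(\nu)$ with $s^2=a'-4c\nu$. If $c=1$, then $a'=a$ and $\nu$ is unchanged. Since $|\nu_i|<2$,
\begin{equation}\label{eq:large}
|s_i|>6c\qquad\text{for all } i.
\end{equation}

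\begin{claim}\label{clm:unit}
Let $\ell_0\in\{7,9,14,15,18,30\}$. Write $\nu=\pm(\omega+\omega^{-1})$ with $\omega$ of order $7$, $9$ or $15$, and let $\tau$ be the automorphism $\omega\mapsto\omega^4$. Then $u:=(s+\tau s)/2$ is a unit.
\end{claim}
\noindent\textbf{Proof of Claim \ref{clm:unit}. }As $\tau\nu\ne\nu$, Lemma~\ref{L21} shows that $u$ divides $c$. So we may assume $c>1$. By \eqref{eq:lambda} there is $e\in\{0,1\}$ with $\lambda^2\equiv\lambda+e\pmod2$, and squaring gives $\lambda^4\equiv\lambda\pmod2$. Every $z\in\Z[\omega]$ satisfies $\tau z\equiv z^4\pmod2$. Hence $u=\lambda+\tau\lambda+1\equiv1\pmod2$. Since $u$ divides a power of $2$, it is a unit. $\hfill\square$

\medskip\noindent\textbf{Case 1.} $\ell_0\in\{5,8,10,12\}$, so $k=2$.

Here $u_{12}$ is a rational integer dividing $c$. Thus $1\le|u_{12}|\le c$ and $|v_{12}|\le c|\nu_1-\nu_2|<4c$. It follows that $|s_1|=|u_{12}+v_{12}|<5c$, contrary to \eqref{eq:large}.

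\medskip\noindent\textbf{Case 2.} $\ell_0\in\{7,9,14,18\}$, so $k=3$.

Put $w_1=u_{23}$, $w_2=u_{13}$ and $w_3=u_{12}$. These are the conjugates of the unit in Claim~\ref{clm:unit}, so $e:=w_1w_2w_3=\pm1$. Since $v_{12}=w_2-w_1$, Lemma~\ref{L21} gives
\[
\frac{e}{w_1}-\frac{e}{w_2}=w_3(w_2-w_1)=-c(\nu_1-\nu_2),
\]
and likewise for the other two pairs. So the algebraic integer $m:=e/w_i+c\nu_i$ does not depend on $i$. It is therefore a rational integer, and
\begin{equation}\label{eq:thue}
m-c\nu_i=e/w_i\qquad(i=1,2,3).
\end{equation}
Two of $s_1,s_2,s_3$ have the same sign. By \eqref{eq:large} there is an index $j$ with $|w_j|>6$, and then
\begin{equation}\label{eq:near}
|m-c\nu_j|<1/6 .
\end{equation}

If $\ell_0\in\{7,14\}$, then $c=1$, and the numbers $|\nu_i|$ are $0.445\ldots$, $1.246\ldots$ and $1.801\ldots$\,. None of them is within $1/6$ of an integer. So $\ell_0\in\{9,18\}$ and $\nu=\pm\theta$, where $\theta^3-3\theta+1=0$. The conjugates of $\theta$ are $0.347\ldots$, $1.532\ldots$ and $-1.879\ldots$\,.

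Suppose that $c\ge4$. Taking norms in \eqref{eq:thue} gives $m^3-3mc^2\pm c^3=e'$ for some $e'\in\{1,-1\}$. Thus $c^2$ divides $(m-e')(m^2+e'm+1)$. The second factor is odd, so $m\equiv e'\pmod{c^2}$. By \eqref{eq:near} we have $|m|<2c+1<c^2-1$, whence $m=e'$. Now \eqref{eq:near} gives $|\nu_j|<7/24$, which is false.

So $c=1$. Then \eqref{eq:near} forces $\theta_j=-1.879\ldots$ and $m-\nu=\pm(2+\theta)$. Since $(2+\theta)(\theta-1)^2=1$, we have $w_i=\pm(\theta_i-1)^2$ with a common sign. Moreover $\sum_i(\theta_i-1)^2=9$ and $s_i=w_1+w_2+w_3-2w_i$. Therefore
\[
a-4\nu=s^2=\bigl(9-2(\theta-1)^2\bigr)^2=65+4\theta .
\]
Hence $a=65$ and $\nu=-\theta$, which is the stated exception.

\medskip\noindent\textbf{Case 3.} $\ell_0\in\{15,30\}$, so $k=4$.

Write $\omega=\alpha\beta$, where $\alpha$ has order $3$ and $\beta$ has order $5$. Then $\tau\omega=\alpha\beta^{-1}$, and the subfield of $\Q(\nu)$ fixed by $\tau$ is $\Q(\sqrt5)$. After replacing $s$ and $\nu$ by conjugates, we may assume $\beta+\beta^{-1}=(\sqrt5-1)/2$. Then
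\[
\nu+\tau\nu=\pm\frac{\sqrt5-1}{2},\qquad
(\nu-\tau\nu)^2=(\alpha-\alpha^{-1})^2(\beta-\beta^{-1})^2=\frac{3(5+\sqrt5)}{2}.
\]
Let $u=(s+\tau s)/2$ and $v=(s-\tau s)/2$. By Claim~\ref{clm:unit}, $u$ is a unit of $\Q(\sqrt5)$. So $u^{\pm2}=(x\pm y\sqrt5)/2$ for integers $x,y$ with $x\ge2$ and $x^2-5y^2=4$. We have
\[
u^2+v^2=a'-2c(\nu+\tau\nu),\qquad v^2=c^2(\nu-\tau\nu)^2u^{-2}.
\]
Comparing the coefficients of $\sqrt5$ gives
\[
3c^2x-(15c^2-2)y=\pm4c .
\]
If $y\le0$, the left-hand side is at least $6c^2>4c$. So $y\ge1$. Then $x\le3y$, and hence $(6c^2-2)y\le4c$. This forces $c=y=1$ and $x=3$. But now $u^2<3$ and $v^2<5$, so $|s|=|u+v|<6$, contrary to \eqref{eq:large}. \q
\vspace{0.5em}

We turn to roots of unity of prime order. For the rest of this section, $p=2k+1$ is a prime, $\zeta=\exp(2\pi\sqrt{-1}/p)$, and $\mu_i=\zeta^i+\zeta^{-i}$ for $i\in[k]:=\{1,\ldots,k\}$.

\begin{lemma}\label{L24}
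If $[k]$ is the disjoint union of $X$ and $Y$, then $\prod_{i\in X,\,j\in Y}|\mu_i-\mu_j|\ge1$.
\end{lemma}
\noindent\textbf{Proof. }The columns of the matrix $M=\bigl(2\sin(2\pi ih/p)\bigr)_{i,h\in[k]}$ are pairwise orthogonal, and each has length $\sqrt p$. For $Z\subseteq[k]$, let $m(Z)$ be the absolute value of the minor of $M$ formed by the rows in $Z$ and the first $|Z|$ columns, with $m(\emptyset)=1$. Then $m([k])=p^{k/2}$, and Hadamard's inequality gives $m(Z)\le p^{|Z|/2}$.

The function $\sin(h\phi)/\sin\phi$ is a monic polynomial of degree $h-1$ in $2\cos\phi$. So the Vandermonde determinant gives
\[
m(Z)=\prod_{i\in Z}2\sin\frac{2\pi i}{p}\prod_{i,j\in Z,\ i<j}|\mu_i-\mu_j| .
\]
The product in the lemma is therefore $m([k])/(m(X)m(Y))\ge1$. \q
\vspace{0.5em}

\begin{lemma}\label{L25}
Let $a\ge45$ be an integer with $a\equiv1\pmod4$, let $\eta\in\{1,-1\}$, and let $p\ge7$. Let $f_j$ $(j\in\Z_p)$ be nonnegative rational numbers such that $f_j=f_{-j}$ and $\sum_{j\ne0}f_j\le4f_0$. Then
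\[
\Bigl(\sum_{j\in\Z_p}f_j\zeta^j\Bigr)^2\ne a+4\eta\mu_1 .
\]
\end{lemma}
\noindent\textbf{Proof. }Suppose that equality holds. Then $f_0>0$. For $i\in[k]$ put $s_i=\sum_jf_j\zeta^{ij}$. These are the conjugates of $s_1\in\Q(\mu_1)$, and $s_i^2=a+4\eta\mu_i$. We use Lemmas~\ref{L21} and~\ref{L22} with $\xi=-\eta\zeta$ and $c=1$. Lemma~\ref{L22} excludes $p=7$, so $k\in\{5,6,8\}$ or $k\ge9$. By Lemma~\ref{L21}, every $u_{ij}$ is a unit.

Call a pair $\{i,j\}$ \emph{pure} if $s_is_j>0$ and \emph{mixed} otherwise. Put $r_{ij}=(|s_i|+|s_j|)/2$. Then
\begin{equation}\label{eq:sizes}
\sqrt{a-8}\le r_{ij}\le\sqrt{a+8},\qquad
|u_{ij}|=\begin{cases} r_{ij}&\text{if $\{i,j\}$ is pure},\\ |\mu_i-\mu_j|/r_{ij}&\text{if $\{i,j\}$ is mixed}.\end{cases}
\end{equation}
Let $b$ be the number of positive $s_i$ minus the number of negative $s_i$. Note that $b\equiv k\pmod2$. We bound $b$ from both sides.

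\begin{claim}\label{clm:upper}
$21b^2\le k^2+20k$.
\end{claim}
\noindent\textbf{Proof of Claim \ref{clm:upper}. }The unit $\prod_{i<j}u_{ij}$ is fixed by every automorphism, so it equals $\pm1$. By \eqref{eq:sizes} and Lemma~\ref{L24}, the product of $r_{ij}$ over the pure pairs is at most the product over the mixed pairs. There are $(k^2+b^2-2k)/4$ pure pairs and $(k^2-b^2)/4$ mixed pairs. Hence
\[
(k^2+b^2-2k)\log(a-8)\le(k^2-b^2)\log(a+8).
\]
Since $\log(a+8)/\log(a-8)\le\log53/\log37<11/10$, the claim follows. $\hfill\square$

\begin{claim}\label{clm:lower}
$\displaystyle \frac bk+0.07\ \ge\ \kappa(k):=\Bigl(1-\frac2k\Bigr)\sqrt{\frac{37}{45}\cdot\frac{k+1}{k+13}}$\,.
\end{claim}
\noindent\textbf{Proof of Claim \ref{clm:lower}. }The minimal polynomial of $\zeta$ is $1+x+\cdots+x^{p-1}$. So there is $\gamma\in\Q$ such that, in $\Q[x]/(x^p-1)$,
\begin{equation}\label{eq:ring}
\Bigl(\sum_{j\in\Z_p}f_jx^j\Bigr)^2=a+4\eta(x+x^{-1})+\gamma\sum_{j\in\Z_p}x^j .
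\end{equation}
For $j\ne0$, the coefficient of $x^j$ on the left is at least $2f_0f_j$. Thus $0\le2f_0f_j\le\gamma+4$, and
\[
\sum_{j\ne0}f_j^2\le\frac{\gamma+4}{2f_0}\sum_{j\neq0}f_j\le2\gamma+8 .
\]
The constant terms in \eqref{eq:ring} give $a+\gamma=f_0^2+\sum_{j\ne0}f_j^2$, so $\gamma\ge a-8-f_0^2$. Setting $x=1$ in \eqref{eq:ring}, we get
\[
25f_0^2\ge a-8+p\gamma\ge(p+1)(a-8)-pf_0^2 .
\]
Hence $f_0^2\ge(a-8)(k+1)/(k+13)$. As $a-8\ge37a/45$, it follows that
\begin{equation}\label{eq:mean}
\frac1k\sum_{i=1}^ks_i=f_0-\frac1{2k}\sum_{j\ne0}f_j\ge\Bigl(1-\frac2k\Bigr)f_0\ge\kappa(k)\sqrt a .
\end{equation}
On the other hand $|s_i|/\sqrt a\ge\sqrt{37/45}>0.9$, and so
\[
\left|\frac{|s_i|}{\sqrt a}-1\right|=\frac{4|\mu_i|/a}{1+|s_i|/\sqrt a}\le\frac{4|\mu_i|}{45\cdot1.9}.
\]
Since $\sum_i\mu_i^2=2k-1$, the average of the $|\mu_i|$ is less than $\sqrt2$. Also $4\sqrt2/(45\cdot1.9)<0.07$. So the left-hand side of \eqref{eq:mean} is at most $(b/k+0.07)\sqrt a$. $\hfill\square$
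\vspace{0.5em}

The function $\kappa(k)$ increases for $k\ge5$, with $\kappa(5)>0.31$, $\kappa(8)>0.44$ and $\kappa(9)>0.47$. Claim~\ref{clm:upper} and the parity of $b$ give $b/k\le1/5$ for $k=5$, $b/k\le1/4$ for $k=8$, and $b/k\le\sqrt{29/189}<0.4$ for $k\ge9$. Each of these contradicts Claim~\ref{clm:lower}.

It remains to treat $k=6$, that is, $p=13$. The automorphisms permute the pairs $\{1,5\}$, $\{2,3\}$ and $\{4,6\}$, so $|u_{15}u_{23}u_{46}|=1$. The corresponding values of $|\mu_i-\mu_j|$ are $3.267\ldots$, $0.895\ldots$ and $1.232\ldots$\,. Note that $(a-8)/\sqrt{a+8}>5$. If at least two of the three pairs are pure, then \eqref{eq:sizes} gives $|u_{15}u_{23}u_{46}|>5\cdot0.89>1$. If at least two are mixed, it gives $|u_{15}u_{23}u_{46}|<3.27\cdot1.24/5<1$. Both are impossible. \q

\section{The trace function $t(\mu)$}

Throughout this section, $G$ is a graph of maximum degree $d\ge12$ with defect two or excess two. We put $\eta=1$ in the first case and $\eta=-1$ in the second, so that $n:=|G|=d^2+1-2\eta$. Let $A$ be the adjacency matrix of $G$, and set
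\[
S:=2A+I,\qquad a:=4d-3\ge45 .
\]

\subsection{The matrix equation}

The first lemma is standard \cite{CG,Kovacs,MNP}, and we include its short proof. We identify a permutation of $V(G)$ with its permutation matrix.

\begin{lemma}\label{L31}
The graph $G$ is $d$-regular. There is a permutation $P$ of $V(G)$ without fixed points such that $B:=P+P^{-1}$ satisfies
\begin{equation}\label{eq:main}
A^2+A-(d-1)I=J+\eta B .
\end{equation}
In particular, $AB=BA$ and $S^2=aI+4\eta B+4J$.
\end{lemma}
\noindent\textbf{Proof. }If $\eta=1$ and some vertex has degree less than $d$, then $n\le1+(d-1)d<d^2-1$. So $G$ is regular in both cases, and $A$ commutes with $J$.

Define $B$ by \eqref{eq:main}. For $x\ne y$, the entry $(A^2+A)_{xy}$ counts the paths of length at most two from $x$ to $y$. It is at least $1$ if $\eta=1$, and at most $1$ if $\eta=-1$. So $B$ is a symmetric nonnegative integer matrix with zero diagonal, and its row sums are $\eta(d^2+1-n)=2$. Hence $B$ describes a disjoint union of cycles, where an entry $2$ counts as a cycle of length two. Orienting these cycles gives $P$. \q
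\vspace{0.5em}

We call the cycles of $P$ \emph{orbits}, to keep them apart from the cycles of $G$. An orbit of length $L$ is identified with $\Z_L$ in such a way that $Pi=i+1$. By \eqref{eq:main},
\begin{equation}\label{eq:repeat}
\begin{gathered}
\text{if $x\ne y$ are joined by two paths of length at most two,}\\
\text{then $\eta=1$ and $y=P^{\pm1}x$.}
\end{gathered}
\end{equation}

The eigenvalues of $B$ are the numbers $\mu=\zeta+\zeta^{-1}$ such that $\zeta^L=1$ for some orbit length $L$. Let $E_\mu$ be the orthogonal projection onto $\ker(B-\mu I)$. It is block diagonal, with one block for each orbit. On an orbit of length $L$, the block is zero unless $\zeta^L=1$, in which case
\begin{equation}\label{eq:proj}
(E_\mu)_{ij}=\begin{cases}(\zeta^{i-j}+\zeta^{j-i})/L&\text{if }\zeta\ne\pm1,\\ \zeta^{i-j}/L&\text{if }\zeta=\pm1.\end{cases}
\end{equation}
Define
\[
t(\mu):=\tr(SE_\mu)\quad(\mu\ne2),\qquad t(2):=\tr(SE_2)-(2d+1).
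\]

\begin{lemma}\label{L32}
The function $t$ has the following properties.
\begin{enumerate}
\item[(a)] $t(\mu)$ is an integer multiple of $\sqrt{a+4\eta\mu}$. If $t(\mu)\ne0$, then $a+4\eta\mu$ is a square in $\Q(\mu)$.
\item[(b)] $\sum_\mu t(\mu)=n-2d-1$, where $\mu$ runs over the distinct eigenvalues of $B$.
\item[(c)] $t(\mu)\le2\bigl(t(2)+2d+1\bigr)$ for every $\mu\ne2$.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof. }Let $W_\mu$ consist of the vectors of $\ker(B-\mu I)$ that are orthogonal to the all-one vector. By Lemma~\ref{L31}, $S$ maps $W_\mu$ to itself, and $S^2$ acts on it as the positive scalar $a+4\eta\mu$. The all-one vector has eigenvalue $2$ for $B$ and $2d+1$ for $S$, so $t(\mu)$ is the trace of $S$ on $W_\mu$. This gives the first part of (a). The second part follows because $t(\mu)\in\Q(\mu)$ by \eqref{eq:proj}.

Part (b) holds since $\sum_\mu E_\mu=I$ and $\tr S=n$. By \eqref{eq:proj} we have $E_\mu\le2E_2$ entrywise. As $S$ is nonnegative, $\tr(SE_\mu)\le2\tr(SE_2)$, which is (c). \q

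\subsection{Orbit lengths}

Only the edges inside the orbits contribute to $t(\mu)$. The next lemma shows that each orbit contributes very few roots of unity.

\begin{lemma}\label{L33}
For every orbit $C=\Z_L$ there is a set $T=-T\subseteq\Z_L$, with at most two elements other than $L/2$, such that
\[
\frac1L\sum_{i,j\in C}A_{ij}\,\zeta^{j-i}=\sum_{h\in T}\zeta^h
\qquad\text{whenever }\zeta^L=1\text{ and }\zeta\ne\pm1 .
\]
\end{lemma}
\noindent\textbf{Proof. }For integers $i,j$, let $X(i,j)\in\{0,1\}$ be the entry of $A$ indexed by their residues in $C$. Put $x_h=\frac1L\sum_{i=0}^{L-1}X(i,i+h)$. Then $x_h=x_{-h}=x_{h+L}$, and the sum to be computed is $\sum_{h\in\Z_L}x_h\zeta^h$.

Comparing the $(i,j+1)$-entries of $AB$ and $BA$ gives
\[
X(i+1,j+1)-X(i,j)=X(i,j+2)-X(i-1,j+1).
\]
So the difference $D(i,j):=X(i+1,j+1)-X(i,j)$ depends only on $i+j$. Call a parity $e\in\{0,1\}$ \emph{steady} if $D(i,j)=0$ whenever $i+j\equiv e\pmod2$.

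Suppose that $e$ is not steady. Then for some $m\equiv e\pmod 2$, the function $D$ is identically $1$ or identically $-1$ on the line $i+j=m$. Since $X$ takes only the values $0$ and $1$, it is constant on this line. Adding or subtracting $D$ repeatedly, we see that $X$ is constant on every line $i+j=m'$ with $m'\equiv e\pmod 2$. Hence $X(i,i+h+2)=X(i+1,i+h+1)$, and so $x_{h+2}=x_h$, for all $h\equiv e\pmod 2$. If $L$ is odd, then $x_h$ is constant on $\Z_L$, and the lemma holds with $T=\emptyset$. If $L$ is even, then the terms with $h\equiv e\pmod 2$ add up to zero, because $\zeta^2\ne1$.

If the parity of $h$ is steady, then $X(i,i+h)$ does not depend on $i$, so $x_h\in\{0,1\}$. In all remaining cases, therefore, the identity holds when $T$ is the set of residues $h$ of steady parity with $x_h=1$. We have $T=-T$ and $0\notin T$, and $i$ is adjacent to $i+h$ for all $i\in C$ and $h\in T$.

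Let $h,h'\in T$ with $h'\ne\pm h$. Then $0,h,h+h',h'$ is a $4$-cycle of $G$. By \eqref{eq:repeat}, both $h+h'$ and $h-h'$ belong to $\{1,-1\}$. Thus $2h=0$ or $2h'=0$, that is, one of $h,h'$ equals $L/2$. So any two elements of $T$ other than $L/2$ are equal or opposite. \q
\vspace{0.5em}

\begin{prop}\label{P34}
No orbit length has a prime factor larger than $5$.
\end{prop}
\noindent\textbf{Proof. }Suppose that a prime $p\ge7$ divides some orbit length. Let $\zeta=\exp(2\pi\sqrt{-1}/p)$ and $\mu=\zeta+\zeta^{-1}$. Let $T_C$ be the set given by Lemma~\ref{L33} for the orbit $C$. By \eqref{eq:proj} and the symmetry of $A$,
\[
t(\mu)=2\sum_{C:\ p\,\mid\,|C|}\Bigl(1+2\sum_{h\in T_C}\zeta^h\Bigr).
\]
If $|C|$ is an even multiple of $p$, then $p$ divides $|C|/2$. So each $T_C$ in this sum has at most two elements that are nonzero modulo $p$. Reducing the exponents modulo $p$, we obtain $t(\mu)=\sum_{j\in\Z_p}m_j\zeta^j$ with nonnegative integers $m_j=m_{-j}$ such that
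\[
m_0>0,\qquad\sum_{j\ne0}m_j\le4m_0 .
\]
As $p-1>4$, the $m_j$ are not all equal, and hence $t(\mu)\ne0$. By Lemma~\ref{L32}(a), there is a positive integer $z$ with $t(\mu)^2=z^2(a+4\eta\mu)$. The numbers $f_j=m_j/z$ now contradict Lemma~\ref{L25}. \q
\vspace{0.5em}

\begin{cor}\label{C35}
$t(\mu)=0$ for every eigenvalue $\mu\ne2$ of $B$. Consequently, for every polynomial $f$,
\begin{equation}\label{eq:trace}
\tr\bigl(Sf(B)\bigr)=nf(2).
\end{equation}
\end{cor}
\noindent\textbf{Proof. }Let $\mu=\zeta+\zeta^{-1}$ be an irrational eigenvalue. By Proposition~\ref{P34}, the order of $-\eta\zeta$ has no prime factor larger than $5$. By Lemmas~\ref{L22} and~\ref{L32}(a), we have $t(\mu)=0$ unless $d=17$ and $-\eta\mu$ is a root of $x^3-3x-1$.

A rational eigenvalue $\mu$ belongs to $\{0,\pm1,\pm2\}$, and then $a+4\eta\mu$ is an odd integer between $a-8\ge37$ and $a+8$. At most one of these five integers is a square. For $d=17$ they are $57,61,65,69,73$, and none is a square.

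If $d=17$, then $t(2)=0$ and at most three values of $t$ are nonzero. Parts (b) and (c) of Lemma~\ref{L32} give $253\le n-2d-1\le3\cdot70$, which is false. So $d\ne17$, and at most one value of $t$ is nonzero. If this value were $t(\mu)$ with $\mu\ne2$, then the same two parts would give $d^2-2d-2\le4d+2$, which is false as well.

Hence $\tr(SE_\mu)=0$ for $\mu\ne2$, and $\tr(SE_2)=\tr S=n$. Since $f(B)=\sum_\mu f(\mu)E_\mu$, we get \eqref{eq:trace}. \q

\section{Defect two and excess two}

We now apply \eqref{eq:trace} to two polynomials and finish by counting.
\vspace{0.5em}

\noindent\textbf{Proof of Theorem~\ref{T13}. }Suppose that $G$ is such a graph, and keep the notation of Section~3. Since $\tr B=0$, taking $f(x)=x$ in \eqref{eq:trace} gives
\begin{equation}\label{eq:AB}
\tr(AB)=n .
\end{equation}
By \eqref{eq:main}, if $xy$ is an edge of $G$, then $\eta B_{xy}$ is the number of triangles containing it.

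\medskip\noindent\textbf{Case 1.} $G$ has excess two.

Then $G$ has no triangle, so $\tr(AB)=0$. This contradicts \eqref{eq:AB}.

\medskip\noindent\textbf{Case 2.} $G$ has defect two.

By \eqref{eq:repeat}, the vertex set of every triangle of $G$ is an orbit of length $3$. Let $R$ be the set of vertices that lie in triangles. Then $\tr(AB)=2|R|$, so $|R|=n/2$ by \eqref{eq:AB}.

Next take $f(x)=x^2-2$ in \eqref{eq:trace}. We find that the nonnegative matrix $S(P^2+P^{-2})$ has trace $2n$. Each vertex of $R$ contributes $4$ to this trace, so all other vertices contribute $0$. A vertex in an orbit of length $2$ would contribute $2$. Hence there is no orbit of length $2$.

\begin{claim}\label{clm:period}
If $x$ lies in an orbit of length $3$, then the neighbourhood of $x$ is invariant under $P^3$.
\end{claim}
\noindent\textbf{Proof of Claim \ref{clm:period}. }Let $\mathbf e_x$ be the indicator vector of $x$. The matrix
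\[
(P^3-I)^{\mathsf T}(P^3-I)=2I+3B-B^3
\]
commutes with $A$ and annihilates $\mathbf e_x$. So it annihilates $A\mathbf e_x$, which means that $P^3A\mathbf e_x=A\mathbf e_x$. $\hfill\square$

\begin{claim}\label{clm:triangle}
Every orbit of length $3$ induces a triangle.
\end{claim}
\noindent\textbf{Proof of Claim \ref{clm:triangle}. }On an orbit of length $3$ we have $B=J-I$. Since $AB=BA$, the block of $A$ between any two such orbits, distinct or not, commutes with $J$. So all its row sums and column sums are equal.

In particular, an orbit $C$ of length $3$ either induces a triangle or is independent. Suppose that it is independent, and take distinct $x,y\in C$. As $B_{xy}=1$, they have exactly two common neighbours. By \eqref{eq:repeat} we may call these $u$ and $Pu$. Claim~\ref{clm:period} gives $P^3u\in\{u,Pu\}$. There is no orbit of length $2$, so the orbit $C'$ of $u$ has length $3$, and $C'\ne C$.

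The bipartite graph between $C$ and $C'$ is regular and contains a $4$-cycle. A $2$-regular bipartite graph with three vertices on each side is a $6$-cycle, so our graph must be $K_{3,3}$. But then $x$ and $y$ have three common neighbours, a contradiction. $\hfill\square$
\vspace{0.5em}

Let $u\notin R$. Then $P^3u\ne u$ by Claim~\ref{clm:triangle}. Suppose that $u$ has two neighbours $x,y\in R$. By Claim~\ref{clm:period}, $P^3u$ is a second common neighbour of $x$ and $y$. By \eqref{eq:repeat}, $x$ and $y$ lie in the same orbit, so they are adjacent. Then $u$ lies in the triangle $uxy$, contrary to $u\notin R$.

So each vertex outside $R$ has at most one neighbour in $R$, and at most $n/2=|R|$ edges leave $R$. Let $d_R(x)$ be the degree of $x$ in $G[R]$. The average of $d_R(x)$ over $R$ is at least $d-1$. Counting the paths of length one or two in $G[R]$, each in both directions, we obtain from \eqref{eq:main} that
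\[
|R|(d-1)^2\le\sum_{x\in R}d_R(x)^2\le\sum_{x,y\in R,\ x\ne y}(1+B_{xy})=|R|(|R|+1).
\]
Hence $(d-1)^2\le(d^2+1)/2$, which fails for $d\ge4$. This proves the theorem. \q
\vspace{0.5em}

\noindent\textbf{Proof of Theorem~\ref{T14}. }The examples were recalled after Definition~\ref{D11}. Theorem~\ref{T13} excludes all $d\ge12$. Conde and Gimbert \cite{CG} proved that no graph of diameter $2$ and maximum degree $d$ has $d^2-1$ vertices when $6\le d\le50$. Eroh and Schwenk \cite{ES} proved that no $d$-regular graph of girth $5$ has $d^2+3$ vertices when $5\le d\le11$. These two results cover the remaining degrees. \q
\vspace{0.5em}

\noindent\textbf{Proof of Corollary~\ref{C15}. }The orders $d^2+1$, $d^2$ and $d^2+2$ are excluded by \cite{HS}, \cite{EFH} and \cite{Brown}, respectively. The orders $d^2-1$ and $d^2+3$ are excluded by Theorem~\ref{T14}. A graph of diameter $2$ and maximum degree at most $d$ with more than $d^2-d+1$ vertices is $d$-regular, as in the proof of Lemma~\ref{L31}. For odd $d$, a $d$-regular graph has even order. This also excludes the orders $d^2-2$ and $d^2+4$. \q
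\vspace{0.5em}

\noindent\textbf{Remark. }Both lower bounds for $g(d)$ in Corollary~\ref{C15} are attained, since $g(5)=30$ and $g(6)=40$ (see \cite{EJ}). Our argument depends on $B$ being a union of cycles. It does not apply to defect or excess larger than two, and it leaves open whether $d^2+1-N(d)$ is unbounded.

\begin{thebibliography}{99}

\bibitem{Brown} W. G. Brown, On the non-existence of a type of regular graphs of girth 5, \textit{Canad. J. Math.} 19 (1967), 644--648.

\bibitem{CG} J. Conde and J. Gimbert, On the existence of graphs of diameter two and defect two, \textit{Discrete Math.} 309 (2009), 3166--3172.

\bibitem{Elspas} B. Elspas, Topological constraints on interconnection-limited logic, in: \textit{Proc. Fifth Annual Symposium on Switching Circuit Theory and Logical Design}, IEEE, 1964.

\bibitem{EFH} P. Erd\H os, S. Fajtlowicz and A. J. Hoffman, Maximum degree in graphs of diameter 2, \textit{Networks} 10 (1980), 87--90.

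\bibitem{ERS} P. Erd\H os, A. R\'enyi and V. T. S\'os, On a problem of graph theory, \textit{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

\bibitem{ES} L. Eroh and A. Schwenk, Cages of girth 5 and 7, \textit{Congr. Numer.} 138 (1999), 157--173.

\bibitem{EJ} G. Exoo and R. Jajcay, Dynamic cage survey, \textit{Electron. J. Combin.}, Dynamic Survey DS16.

\bibitem{HS} A. J. Hoffman and R. R. Singleton, On Moore graphs with diameters 2 and 3, \textit{IBM J. Res. Develop.} 4 (1960), 497--504.

\bibitem{Kovacs} P. Kov\'acs, The non-existence of certain regular graphs of girth 5, \textit{J. Combin. Theory Ser. B} 30 (1981), 282--284.

\bibitem{MNP} M. Miller, M. H. Nguyen and G. Pineda-Villavicencio, On the nonexistence of graphs of diameter 2 and defect 2, \textit{J. Combin. Math. Combin. Comput.} 71 (2009), 5--20.

\bibitem{MS} M. Miller and J. \v Sir\'a\v n, Moore graphs and beyond: a survey of the degree/diameter problem, \textit{Electron. J. Combin.}, Dynamic Survey DS14.

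\bibitem{Wash} L. C. Washington, \textit{Introduction to Cyclotomic Fields}, second edition, Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
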